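\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{u}}
\newcommand{\V}{\mathbf{v}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Local Well-Posedness of the Crisan--Holm--Korn Climate Models\\
by Picard Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisan, Holm and Korn introduced an idealized atmosphere--ocean model in a
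deterministic version and two stochastic versions, SALT and LA-SALT, and
established local existence results for them. We derive all three results
from a linear parabolic estimate and Picard iteration. The obstacle in the
SALT model is that the ocean is driven by the expectation of a stopped
process. We remove it by stopping when a strictly increasing functional of
the path reaches a given level, which makes this coupling Lipschitz
continuous. The short proof also gives more. The conditional martingale
solution of the SALT model is replaced by an unconditional pathwise
solution, unique for its stopping rule, and the LA-SALT solution no longer
loses two derivatives.
\end{abstract}

\tableofcontents

\section{Introduction}

In Hasselmann's picture of the climate \cite{Has}, a slow ocean responds to
an atmosphere whose rapid fluctuations may be treated as noise. Crisan, Holm
and Korn \cite{CHK} realize this picture in a two-dimensional model of
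Gill--Matsuno type. Their atmosphere undergoes stochastic advection by Lie
transport (SALT) \cite{Holm}, or its Lagrangian-averaged variant (LA-SALT)
\cite{DHL}, and their ocean feels the expected wind. The analysis in
\cite{CHK} has three conclusions. The deterministic model is locally well
posed in $H^s$ for $s\ge2$ (Theorem~2.3 there). The SALT model has a local
martingale solution, provided a certain sequence of cut-offs converges
(Section~3.1). The LA-SALT model is locally well posed, with an atmosphere
in $H^{s-2}$ (Theorem~3.5).\footnote{Numbering follows the arXiv version of
\cite{CHK}.}

Those proofs approximate the nonlinear equations by Galerkin systems and
pass to the limit by compactness. For SALT they also use two Skorokhod
representations, the Yamada--Watanabe theorem, and a limit from a smooth
cut-off to a sharp one. The extra condition enters at this last step. We
know of no later proof, and Sharma and Korn \cite{SK} list the
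well-posedness of a close variant of the coupled SALT system as open.

None of these devices is needed. Diffusion acts on every unknown and gains
one derivative, while the nonlinearity loses only one, so Picard iteration
converges. For deterministic equations this is the classical method of
Fujita and Kato \cite{FK}, and we claim no new idea in that case. Our linear
stochastic estimate is an instance of the theory of Pardoux \cite{Par} and
of Krylov and Rozovskii \cite{KR}, and we include its proof. For LA-SALT we
solve first for the mean, as is done in \cite{DHL,ABHT,CHK}.

The SALT model needs one further idea. Stopping a mean-field equation
changes its coefficients \cite{HSS,PT}, and the exit time from a ball does
not depend continuously on the path. We stop instead when the \emph{clock}
\[
\sup_{r\le t}\|\psi_r\|_{H^s}+\int_0^t\big(1+\|\psi_r\|_{H^{s+1}}\big)\,dr
\]
reaches a level $M$. The clock runs at least as fast as the drift
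accumulates, up to a constant. The stopped integral of the drift is
therefore a Lipschitz function of the path, and this integral determines the
expected wind. Path functionals of this shape are familiar as arguments of
smooth cut-offs; see Agresti and Veraar \cite{AV}. We have not seen them used
to control a stopped expectation.

\begin{enumerate}
\item Main content of the paper
\begin{enumerate}
\item Theorem~\ref{thm:det}: existence, uniqueness and the blow-up
alternative for the deterministic model, with a lower bound on the rate of
blow-up.
\item Theorem~\ref{thm:salt}: a pathwise local solution of the SALT model,
without any extra condition, together with uniqueness for its stopping rule.
\item Theorem~\ref{thm:la}: existence, uniqueness and the blow-up
alternative for the LA-SALT model, in $H^s$.
\end{enumerate}
\item Plan of the paper
\begin{enumerate}
\item The rest of this section states the equations.
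\item Section~\ref{sec:det} treats the deterministic model and can be read
on its own.
\item Section~\ref{sec:stoch} treats SALT and LA-SALT. The linear estimate
it uses is proved in Appendix~\ref{app}. No result of \cite{CHK} is used.
\item Section~\ref{sec:out} summarizes and lists what remains open.
\end{enumerate}
\end{enumerate}

\subsection{The deterministic model}

The domain $\Omega$ is a square with periodic boundary conditions, and the
initial time is $0$. Let $\Pi$ be the $L^2$-orthogonal projection onto
divergence-free vector fields of mean zero. The velocities $\U^a,\U^o$ and
temperatures $\theta^a,\theta^o$ satisfy
\begin{align}
\text{Atmosphere:}\quad
&\partial_t\U^a+\U^a\cdot\nabla\U^a
 +\tfrac1{Ro^a}(\U^{a\perp}+\nabla\theta^a)=\tfrac1{Re^a}\Delta\U^a,
 \label{ua}\\
&\partial_t\theta^a+\U^a\cdot\nabla\theta^a
 =\gamma(\theta^a-\theta^o)+\tfrac1{Pe^a}\Delta\theta^a,\label{ta}\\
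\text{Ocean:}\quad
&\partial_t\U^o+\U^o\cdot\nabla\U^o+\tfrac1{Ro^o}(\U^{o\perp}+\nabla p)
 =\sigma(\U^o-\Pi\U^a)+\tfrac1{Re^o}\Delta\U^o,\label{uo}\\
&\partial_t\theta^o+\U^o\cdot\nabla\theta^o=\tfrac1{Pe^o}\Delta\theta^o,
 \qquad \U^o=\Pi\U^o.\label{to}
\end{align}
The Rossby, Reynolds and P\'eclet numbers are positive, and the signs of the
coupling constants $\gamma,\sigma$ will not matter. In the notation of
\cite{CHK}, $\Pi\U^a=\bar\U^a_{sol}$ and $p=p^o+q^a$.

\subsection{The SALT and LA-SALT models}

Fix an integer $s\ge2$ and a stochastic basis
$(\Xi,\mathcal F,(\mathcal F_t),\mathbb P)$ that satisfies the usual
conditions and carries independent Brownian motions $W^i$. The noise is
described by periodic vector fields $\xi_i$ with
\begin{equation}\label{xi}
\sum_i a_i^2<\infty,\qquad a_i:=\|\xi_i\|_{C^{s+1}}.
\end{equation}
(In \cite{CHK} this is assumed with $C^{s+3}$.) The Coriolis potential $\R$
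is a given smooth field. We take it to be periodic, so that the terms
containing it are defined on $\Omega$. Summing over the index $j$, put
\[
e_i(\U)=\xi_i\cdot\nabla\U+u_j\nabla\xi_i^j
 +\tfrac1{Ro^a}\big(\xi_i^\perp+\nabla(\R\cdot\xi_i)\big).
\]

\paragraph{SALT.} The atmospheric equations become
\begin{equation}\label{salt}
\begin{aligned}
&d\U^a+\big[\U^a\cdot\nabla\U^a+\tfrac1{Ro^a}(\U^{a\perp}+\nabla\theta^a)\big]dt
 +\textstyle\sum_i e_i(\U^a)\circ dW^i=\tfrac1{Re^a}\Delta\U^a\,dt,\\
&d\theta^a+\U^a\cdot\nabla\theta^a\,dt
 +\textstyle\sum_i\xi_i\cdot\nabla\theta^a\circ dW^i
 =\big[\gamma(\theta^a-\theta^o)+\tfrac1{Pe^a}\Delta\theta^a\big]dt.
\end{aligned}
\end{equation}

\paragraph{LA-SALT.} With $\V=\E\U^a$, they become
\begin{equation}\label{lasalt}
\begin{aligned}
&d\U^a+\big[\V\cdot\nabla\U^a+u^a_j\nabla v^j
 +\tfrac1{Ro^a}\big(\V^\perp+\nabla(\V\cdot\R)+\nabla\theta^a\big)\big]dt\\
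&\hspace{5cm}+\textstyle\sum_i e_i(\U^a)\circ dW^i=\tfrac1{Re^a}\Delta\U^a\,dt,\\
&d\theta^a+\V\cdot\nabla\theta^a\,dt
 +\textstyle\sum_i\xi_i\cdot\nabla\theta^a\circ dW^i
 =\big[\gamma(\theta^a-\theta^o)+\tfrac1{Pe^a}\Delta\theta^a\big]dt.
\end{aligned}
\end{equation}
In both models the ocean obeys \eqref{uo}--\eqref{to} with $\Pi\U^a$
replaced by $\Pi\,\E\U^a$, and the initial state is deterministic.

\section{Local Existence and Uniqueness for the Deterministic Model}
\label{sec:det}

\emph{Spaces.} Let $\HH^k$ be the space of states
$\psi=(\U^a,\theta^a,\U^o,\theta^o)$ with components in $H^k(\Omega)$ and
$\U^o=\Pi\U^o$. For $k\ge0$ its inner product is
$\ip\psi\phi_k=\sum_{|\alpha|\le k}\int\partial^\alpha\psi\cdot\partial^\alpha\phi$,
and $\HH^{-1}$ is the dual of $\HH^1$. We write $\|\cdot\|_k$ for the norm,
also for single components. Set
\[
X_T=C([0,T];\HH^s)\cap L^2(0,T;\HH^{s+1}),\qquad
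|\psi|_{k,t}^2=\sup_{r\le t}\|\psi_r\|_k^2+\int_0^t\|\psi_r\|_{k+1}^2\,dr,
\]
and abbreviate $|\psi|_t=|\psi|_{s,t}$. Constants implied by $\lesssim$ may
depend on $\Omega$, $s$ and the coefficients. Any further dependence is
shown by a subscript.

\medskip\noindent
\emph{Operators.} Applying $\Pi$ to \eqref{uo} removes the pressure. Nothing
is lost, because $\U^o\cdot\nabla\U^o$ and $\U^{o\perp}$ have mean zero, so
the part removed is a gradient and determines $p$ up to a constant. The
system becomes
\begin{equation}\label{det}
\partial_t\psi=\nu\Delta\psi+N(\psi),\qquad N(\psi)=-B(\psi)-C\psi-D\psi,
\end{equation}
where $\nu$ is the diagonal matrix of the positive diffusion coefficients
and
\begin{align*}
B(\psi)&=\big(\U^a\cdot\nabla\U^a,\ \U^a\cdot\nabla\theta^a,\
 \Pi(\U^o\cdot\nabla\U^o),\ \U^o\cdot\nabla\theta^o\big),\\
C\psi&=\big(\tfrac1{Ro^a}(\U^{a\perp}+\nabla\theta^a),\
 \gamma(\theta^o-\theta^a),\ \tfrac1{Ro^o}\Pi\U^{o\perp}-\sigma\U^o,\ 0\big),\\
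D\psi&=\big(0,\ 0,\ \sigma\Pi\U^a,\ 0\big).
\end{align*}

\begin{definition}
A \emph{regular solution} on $[0,T]$ is a path $\psi\in X_T$ that satisfies
\eqref{det} and takes the prescribed initial value $\psi_0$.
\end{definition}

By \eqref{N} below, such a path has $\partial_t\psi\in L^2(0,T;\HH^{s-1})$.
This is therefore the notion of \cite[Definition~2.1]{CHK}.

\paragraph{The nonlinearity.} For $k\in\{0,s\}$ and any first derivative
$\partial$,
\begin{equation}\label{prod}
\|f\,\partial g\|_{k-1}+\|g\,\partial f\|_{k-1}\lesssim\|f\|_s\|g\|_k.
\end{equation}
For $k=s$ this follows from $\|fh\|_{s-1}\lesssim\|f\|_s\|h\|_{s-1}$. To see
the latter, consider a term $\partial^\alpha f\,\partial^\beta h$ with
$|\alpha|+|\beta|\le s-1$. If $\alpha=0$, use $H^2\subset L^\infty$.
Otherwise both factors lie in $H^1\subset L^4$. For $k=0$, we have
$|\int z\,g\,\partial f|\le\|z\|_{L^4}\|g\|_0\|\partial f\|_{L^4}$ for
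$z\in H^1$, and $f\,\partial g=\partial(fg)-g\,\partial f$. Since $B$ is
quadratic, \eqref{prod} gives
\begin{equation}\label{N}\tag{N}
\|N(\psi)-N(\phi)\|_{s-1}\lesssim
 \big(1+\|\psi\|_s+\|\phi\|_s\big)\|\psi-\phi\|_s .
\end{equation}

\paragraph{The linear part.} Let $A=\nu\Delta$. For $\psi_0\in\HH^s$ and
$f\in L^2(0,T;\HH^{s-1})$, the equation $\partial_t\psi=A\psi+f$ has a unique
solution in $X_T$, and
\begin{equation}\label{L}\tag{L}
|\psi|_t^2\le K_T\Big(\|\psi_0\|_s^2+\int_0^t\|f_r\|_{s-1}^2\,dr\Big),
\qquad t\le T.
\end{equation}
Indeed, a Fourier coefficient $z$ of frequency $n$ solves $z'+\lambda z=h$,
where $h$ is the corresponding coefficient of $f$, $\lambda\ge0$, and
$1+\lambda\asymp1+|n|^2$. By Young's inequality,
\[
\tfrac{d}{dt}|z|^2+(1+\lambda)|z|^2\le2|z|^2+(1+\lambda)^{-1}|h|^2,
\]
and hence
\[
\sup_{r\le t}|z|^2+(1+\lambda)\int_0^t|z|^2\le
2e^{2t}\Big(|z(0)|^2+(1+\lambda)^{-1}\int_0^t|h|^2\Big).
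\]
Multiply by $(1+|n|^2)^s$ and sum. This proves \eqref{L}. It also shows that
the Fourier series converges in $\HH^s$ uniformly in time, so $\psi$ is
continuous.

\medskip
We use Picard iteration in the following form.

\begin{lemma}\label{lem:picard}
Let $(d_t)_{t\le T}$ be a nondecreasing family of pseudometrics on a
nonempty set $X$, with $d_T$ a complete metric. If $\Phi:X\to X$ satisfies
$d_t(\Phi\psi,\Phi\phi)^2\le K\int_0^td_r(\psi,\phi)^2dr$ for all $t\le T$,
then $\Phi$ has a unique fixed point.
\end{lemma}

\begin{proof}
By induction,
$d_t(\Phi^n\psi,\Phi^n\phi)^2\le\frac{(Kt)^n}{n!}\,d_T(\psi,\phi)^2$. So some
iterate of $\Phi$ is a contraction.
\end{proof}

Let $\pi_M$ be the nearest-point projection of $\HH^s$ onto the closed ball
of radius $M$ about $0$. It is $1$-Lipschitz.

\begin{proposition}[The truncated model]\label{prop:trunc}
For all $M,T>0$ and $\psi_0\in\HH^s$, the equation
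$\partial_t\psi=A\psi+N(\pi_M\psi)$ has a unique solution in $X_T$.
\end{proposition}

\begin{proof}
For $\phi\in X_T$, let $\Phi\phi$ solve the linear equation with initial
value $\psi_0$ and source $N(\pi_M\phi)$. By \eqref{L} and \eqref{N},
$|\Phi\phi-\Phi\phi'|_t^2\lesssim_{M,T}\int_0^t|\phi-\phi'|_r^2\,dr$. Apply
Lemma~\ref{lem:picard}.
\end{proof}

\begin{theorem}[Local well-posedness of the deterministic model]
\label{thm:det}
Let $s\ge2$ and $\psi_0\in\HH^s$. There is exactly one $t^*\in(0,\infty]$
such that \eqref{det} has a unique regular solution on $[0,T]$ for every
$T<t^*$, and such that $\lim_{t\nearrow t^*}\|\psi_t\|_s=\infty$ if
$t^*<\infty$. In that case
\begin{equation}\label{rate}
\big(1+\|\psi_t\|_s\big)^2\ge\frac{c}{t^*-t},\qquad 0\le t<t^*,
\end{equation}
where $c>0$ does not depend on $\psi_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Uniqueness.} Two regular solutions on $[0,T]$ are bounded in
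$\HH^s$ by some $M$. Both then solve the same truncated equation, so they
coincide.

\emph{Step 2: Existence.} Let $K_1\ge1$ be the constant in \eqref{L} for
$T=1$, and let $M^2=2K_1(1+\|\psi_0\|_s)^2$. By \eqref{N},
$\|N(\pi_M\psi)\|_{s-1}\le K'M^2$ with $K'$ independent of $M\ge1$. For
$T\le1$ the truncated solution therefore satisfies
\[
|\psi|_T^2\le\tfrac12M^2+K_1K'^2\,TM^4 .
\]
The right side is at most $M^2$ if $T=c\,(1+\|\psi_0\|_s)^{-2}$, where
$c=\min\{1,(2K_1K')^{-2}\}$. On this interval $\pi_M\psi=\psi$, so $\psi$
solves \eqref{det}.

\emph{Step 3: The maximal time.} Let $t^*$ be the supremum of the times $T$
for which a regular solution exists on $[0,T]$. Restarting at $t<t^*$ by
Step~2 gives $t^*\ge t+c\,(1+\|\psi_t\|_s)^{-2}$, which is \eqref{rate}. No
earlier time has the stated properties, because $\psi$ is continuous on
$[0,t^*)$. No later time has them, by the definition of $t^*$.
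\end{proof}

\begin{remark}\label{rem:general}
The two proofs used only \eqref{L} and \eqref{N}. Theorem~\ref{thm:det} thus
holds for $\partial_t\psi=A\psi+N(\psi)$ whenever
$A:\HH^{s+1}\to\HH^{s-1}$ is a bounded operator for which the linear problem
is uniquely solvable with \eqref{L}, and $N:\HH^s\to\HH^{s-1}$ satisfies
\eqref{N}.
\end{remark}

\begin{remark}[Continuous dependence]
Let $\psi,\phi$ be regular solutions of \eqref{det} on $[0,T]$, bounded by
$M$ in $\HH^s$, and let $k\in\{0,s\}$. By \eqref{prod},
$\|N(\psi)-N(\phi)\|_{k-1}\lesssim_M\|\psi-\phi\|_k$. The proof of \eqref{L}
works with $k$ in place of $s$. Gronwall's inequality then gives
$|\psi-\phi|_{k,T}\lesssim_{M,T}\|\psi_0-\phi_0\|_k$.
\end{remark}

\section{The Stochastic Models}\label{sec:stoch}

\paragraph{Roadmap of the section.} We first state the stochastic analogue
of \eqref{L} and combine it with Lemma~\ref{lem:picard}. The result,
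Corollary~\ref{cor}, solves any equation whose remaining drift is Lipschitz.
Each model then comes down to a choice of that drift.

\medskip
The noise term in both models is $\sum_iE_i(\psi)\circ dW^i$, where
$E_i(\psi)=L_i\psi+b_i$ and
\[
L_i\psi=\big(\xi_i\cdot\nabla\U^a+u^a_j\nabla\xi^j_i,\
 \xi_i\cdot\nabla\theta^a,\ 0,\ 0\big),\qquad
b_i=\big(\tfrac1{Ro^a}(\xi_i^\perp+\nabla(\R\cdot\xi_i)),\ 0,\ 0,\ 0\big).
\]
As in \cite{CHK}, the Stratonovich equations are understood through their
It\^o form. The It\^o correction is $\frac12\sum_iL_i(L_i\psi+b_i)$, so from
now on we set
\[
A=\nu\Delta+\tfrac12\sum_iL_i^2,\qquad b=\tfrac12\sum_iL_ib_i .
\]
By \eqref{xi}, $A:\HH^{s+1}\to\HH^{s-1}$ is bounded,
$\sum_i\|b_i\|_s^2<\infty$, and $b\in\HH^{s-1}$.

\begin{proposition}[The linear equation]\label{prop:lin}
Let $k\in\{0,s\}$, and let $w_0,g_i\in\HH^k$ with $\sum_i\|g_i\|_k^2<\infty$.
Let $\rho\le T$ be a stopping time, and let $f$ be progressively measurable
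with $\E\int_0^\rho\|f\|_{k-1}^2dr<\infty$. Consider
\begin{equation}\label{lin}
w_t=w_0+\int_0^{t\wedge\rho}(Aw+f)\,dr
 -\sum_i\int_0^{t\wedge\rho}(L_iw+g_i)\,dW^i .
\end{equation}
\begin{enumerate}
\item[(a)] Every solution with $\E\int_0^\rho\|w\|_{k+1}^2dr<\infty$ has
continuous paths in $\HH^k$, and for $t\le T$
\begin{equation}\label{est}
\E|w|_{k,t\wedge\rho}^2\lesssim_T\|w_0\|_k^2+\sum_i\|g_i\|_k^2
 +\E\int_0^{t\wedge\rho}\|f\|_{k-1}^2\,dr .
\end{equation}
\item[(b)] If $\rho=T$, such a solution exists and is unique.
\item[(c)] Both statements remain true if the stochastic integrals are
deleted. In particular, \eqref{L} holds for $A$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. Fix $\psi_0\in\HH^s$, and let $\XX_T$ be
the set of adapted processes $\phi$ with paths in $X_T$, $\phi_0=\psi_0$ and
$\E|\phi|_T^2<\infty$.

\begin{corollary}\label{cor}
Let $f$ map $\XX_T$ to the progressively measurable processes in
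$L^2(\Xi\times[0,T];\HH^{s-1})$, and suppose that
\begin{equation}\label{lip}
\E\|f(\phi)_t-f(\phi')_t\|_{s-1}^2\le K\,\E|\phi-\phi'|_t^2,\qquad t\le T.
\end{equation}
Then $d\psi=(A\psi+f(\psi))\,dt-\sum_iE_i(\psi)\,dW^i$ has a unique solution
in $\XX_T$.
\end{corollary}

\begin{proof}
Let $\Phi\phi$ solve \eqref{lin} with $\rho=T$, $w_0=\psi_0$, $g_i=b_i$ and
source $f(\phi)$. The difference $\Phi\phi-\Phi\phi'$ solves \eqref{lin}
with $w_0=g_i=0$. By \eqref{est} and \eqref{lip}, Lemma~\ref{lem:picard}
applies with $d_t(\phi,\phi')^2=\E|\phi-\phi'|_t^2$.
\end{proof}

\subsection{The SALT model}

Put $N_S(\psi)=b-B(\psi)-C\psi$, which satisfies \eqref{N}, and put
$F(\psi)=A\psi+N_S(\psi)$. We use the notion of solution of
\cite[Definition~3.1]{CHK}.

\begin{definition}\label{def:salt}
A \emph{pathwise local solution} of the SALT model consists of a stopping
time $\tau>0$ and an adapted continuous $\HH^s$-valued process $\psi$ such
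that, for all $t\ge0$, we have $\E|\psi|_{t\wedge\tau}^2<\infty$ and
\begin{equation}\label{saltint}
\psi_t=\psi_0+\int_0^{t\wedge\tau}\big(F(\psi_r)-D\,\E\psi_r\big)\,dr
 -\sum_i\int_0^{t\wedge\tau}E_i(\psi_r)\,dW^i .
\end{equation}
A \emph{martingale local solution} is the same object on some stochastic
basis.
\end{definition}

Note that $\psi$ is constant after $\tau$, so $\E\psi_r$ depends on the
choice of $\tau$. We choose $\tau$ by means of the clock
\[
\kappa_t(\psi)=\sup_{r\le t}\|\psi_r\|_s+\int_0^t\big(1+\|\psi_r\|_{s+1}\big)\,dr,
\]
which is continuous and strictly increasing in $t$. Fix $M>\|\psi_0\|_s$. If
a path $\psi\in X_\tau$ satisfies $\kappa_\tau(\psi)=M$, then $\tau\le M$
and $\|\psi_r\|_s\le M$ for $r\le\tau$. For such a path we write
\[
I_t(\psi)=\int_0^{t\wedge\tau}F(\psi_r)\,dr .
\]
The key step is the following deterministic lemma.

\begin{lemma}\label{lem:clock}
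If $\psi\in X_\tau$ and $\psi'\in X_{\tau'}$ satisfy
$\kappa_\tau(\psi)=\kappa_{\tau'}(\psi')=M$, then for all $t\ge0$
\[
\|I_t(\psi)\|_{s-1}\lesssim_M1,\qquad
\|I_t(\psi)-I_t(\psi')\|_{s-1}\lesssim_M|\psi-\psi'|_{t\wedge\tau\wedge\tau'} .
\]
\end{lemma}

\begin{proof}
On the ball of radius $M$ in $\HH^s$, \eqref{N} gives
\[
\|F(\phi)\|_{s-1}\lesssim_M1+\|\phi\|_{s+1},\qquad
\|F(\phi)-F(\phi')\|_{s-1}\lesssim_M\|\phi-\phi'\|_{s+1}.
\]
The first bound yields $\|I_t(\psi)\|_{s-1}\lesssim_M\kappa_\tau(\psi)=M$.
Now assume $\tau\le\tau'$. By the second bound and the Cauchy--Schwarz
inequality, the interval $[0,t\wedge\tau]$ contributes
$\lesssim_M|\psi-\psi'|_{t\wedge\tau}$ to the difference. If $t>\tau$ there
is a remainder, whose norm is at most
\[
\int_\tau^{\tau'}\|F(\psi'_r)\|_{s-1}\,dr
\lesssim_M\kappa_{\tau'}(\psi')-\kappa_\tau(\psi')
=\kappa_\tau(\psi)-\kappa_\tau(\psi')
\le(1+\sqrt M)\,|\psi-\psi'|_\tau .\qedhere
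\]
\end{proof}

\begin{theorem}[Local well-posedness of the SALT model]\label{thm:salt}
Let $s\ge2$ and $\psi_0\in\HH^s$, and assume \eqref{xi}. For every
$M>\|\psi_0\|_s$ there is exactly one pathwise local solution $(\psi,\tau)$
with $\kappa_\tau(\psi)=M$ almost surely. In particular, a martingale local
solution exists.
\end{theorem}

\begin{proof}
The operator $D$ reads only $\U^a$ and writes only into $\U^o$, so $D^2=0$.

\textbf{Existence.} For $\phi\in\XX_M$, the process $\kappa_t(\phi)$ is
adapted and $\kappa_0(\phi)<M\le\kappa_M(\phi)$. It thus equals $M$ at a
unique time $\tau(\phi)\in(0,M]$, which is a stopping time. This defines
$I_t(\phi)$. Set
\[
f(\phi)_t=N_S(\pi_M\phi_t)-D\big(\psi_0+\E I_t(\phi)\big).
\]
By \eqref{N} and Lemma~\ref{lem:clock}, $f(\phi)$ is bounded in $\HH^{s-1}$
and \eqref{lip} holds. Let $\chi\in\XX_M$ be the solution given by
Corollary~\ref{cor}, and put $\tau=\tau(\chi)$ and
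$\psi_t=\chi_{t\wedge\tau}$. Up to time $\tau$ we have $\pi_M\chi=\chi$, so
\begin{equation}\label{stopped}
\psi_t=\psi_0+I_t(\psi)-\int_0^{t\wedge\tau}D\big(\psi_0+\E I_r(\psi)\big)\,dr
 -\sum_i\int_0^{t\wedge\tau}E_i(\psi_r)\,dW^i .
\end{equation}
Take expectations and apply $D$. The last term is a square-integrable
martingale, and the term before it is annihilated because $D^2=0$. Hence
\begin{equation}\label{mean}
D\,\E\psi_t=D\big(\psi_0+\E I_t(\psi)\big).
\end{equation}
Inserting \eqref{mean} into \eqref{stopped} gives \eqref{saltint}.

\textbf{Uniqueness.} Let $(\psi,\tau)$ and $(\psi',\tau')$ be two such
solutions. Each satisfies \eqref{mean}, by the same argument applied to
\eqref{saltint}. With $\rho=\tau\wedge\tau'\le M$, the process
$w_t=(\psi-\psi')_{t\wedge\rho}$ solves \eqref{lin} with $w_0=g_i=0$ and
\[
f_r=N_S(\psi_r)-N_S(\psi'_r)-D\,\E\big[I_r(\psi)-I_r(\psi')\big].
\]
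By \eqref{est}, \eqref{N} and Lemma~\ref{lem:clock},
$\E|w|_{t\wedge\rho}^2\lesssim_M\int_0^t\E|w|_{r\wedge\rho}^2\,dr$. So $w=0$
by Gronwall's inequality. The two clocks then agree at time $\rho$, where
one of them equals $M$. Since both are strictly increasing, $\tau=\tau'$,
and hence $\psi=\psi'$.
\end{proof}

\subsection{The LA-SALT model}

For states $m=(\V,\eta^a,\V^o,\eta^o)$ and $\psi$, let $G(m,\psi)$ have the
atmospheric components
\[
-\V\cdot\nabla\U^a-u^a_j\nabla v^j
 -\tfrac1{Ro^a}\big(\V^\perp+\nabla(\V\cdot\R)+\nabla\theta^a\big),\qquad
-\V\cdot\nabla\theta^a+\gamma(\theta^a-\eta^o),
\]
and the same oceanic components as $N(m)$. A \emph{solution} of the LA-SALT
model is an adapted process $\psi$, with deterministic oceanic part
$\psi^o$, that satisfies
\begin{equation}\label{la}
d\psi=\big(A\psi+b+G(\E\psi,\psi)\big)\,dt-\sum_iE_i(\psi)\,dW^i .
\end{equation}
The map $G$ is affine in $\psi$. By \eqref{prod}, the map
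$m\mapsto b+G(m,m)$ satisfies \eqref{N}, and
\begin{equation}\label{G}
\|G(m,\psi)-G(m,\psi')\|_{k-1}\lesssim(1+\|m\|_s)\,\|\psi-\psi'\|_k,
\qquad k\in\{0,s\}.
\end{equation}

\begin{theorem}[Local well-posedness of the LA-SALT model]\label{thm:la}
Let $s\ge2$ and $\psi_0\in\HH^s$, and assume \eqref{xi}. There is exactly
one $t^*\in(0,\infty]$ such that \eqref{la} has a unique solution
$\psi\in\XX_T$ for every $T<t^*$, and such that
$\lim_{t\nearrow t^*}\|\E\psi_t\|_s=\infty$ if $t^*<\infty$. Moreover, let
$\psi'$ be any solution on an interval $[0,T]$ with initial value $\psi_0$
and
\begin{equation}\label{class}
\E\int_0^T\|\psi'_t\|_1^2\,dt<\infty,\qquad \E\psi'\in X_T .
\end{equation}
Then $T<t^*$ and $\psi'=\psi$ on $[0,T]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lin}(c) and Remark~\ref{rem:general},
Theorem~\ref{thm:det} applies to
\begin{equation}\label{meaneq}
\partial_tm=Am+b+G(m,m),\qquad m_0=\psi_0 .
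\end{equation}
Let $m$ be its solution and $t^*$ its maximal time.

\textbf{Existence.} Let $T<t^*$. By \eqref{G}, Corollary~\ref{cor} applies
to $f(\phi)=b+G(m,\phi)$ and yields $\psi\in\XX_T$. The oceanic parts of
$\psi$ and $m$ solve the same heat equation, so $\psi^o=m^o$ is
deterministic. Since $G$ is affine in its second argument, $w=\E\psi-m$
satisfies
\[
\partial_tw=Aw+G(m,\E\psi)-G(m,m),\qquad w_0=0 .
\]
By \eqref{L}, \eqref{G} and Gronwall's inequality, $w=0$. Thus $\psi$ solves
\eqref{la}, and $\E\psi=m$ blows up at $t^*$ if $t^*<\infty$.

\textbf{Uniqueness.} Let $\psi'$ satisfy \eqref{class}, as every solution in
$\XX_T$ does. Taking expectations in \eqref{la} shows that $\E\psi'$ solves
\eqref{meaneq}. Hence $T<t^*$ and $\E\psi'=m$. Then $w=\psi-\psi'$ solves
\eqref{lin} with $\rho=T$, $w_0=g_i=0$ and $f=G(m,\psi)-G(m,\psi')$.
Estimates \eqref{est} and \eqref{G} with $k=0$, and Gronwall's inequality,
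give $w=0$. The time $t^*$ is unique because no solution exists on
$[0,t^*]$ when $t^*<\infty$, while $\E\psi$ is continuous on $[0,t^*)$.
\end{proof}

\begin{remark}
In \cite[Theorem~3.5]{CHK} the atmospheric part lies in
$L^2(\Xi;C([0,T];H^{s-2})\cap L^2(0,T;H^{s-1}))$, and
$(\E\psi^a,\psi^o)\in X_T$.\footnote{The intersections are misprinted there
as unions.} That class contains the solution constructed above and is
contained in \eqref{class}. So Theorem~\ref{thm:la} includes both its
existence statement and its uniqueness statement.
\end{remark}

\section{Summary and outlook}\label{sec:out}

\begin{enumerate}
\item The three local existence results of \cite{CHK} follow from the
product estimate \eqref{prod}, a linear estimate and
Lemma~\ref{lem:picard}. For SALT one adds Lemma~\ref{lem:clock}. The
auxiliary theorems of \cite{CHK} on their Galerkin and cut-off systems are
bypassed, and we do not reprove them.

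\item Definition~\ref{def:salt} leaves the stopping time free. The
conditional construction in \cite{CHK} uses the time at which $\|\psi\|_s$
first reaches a given level, whereas ours uses $\kappa$. We make no claim
about solutions stopped by the former rule.

\item Because $\E\psi$ depends on $\tau$, SALT solutions for different levels
$M$ need not extend one another. We do not construct a maximal SALT
solution, or one in which the ocean is driven by the unstopped expectation.
In that sense the problem raised in \cite{SK} remains open.
\end{enumerate}

\appendix
\section{The linear stochastic equation}\label{app}

\paragraph{Summary.} We prove Proposition~\ref{prop:lin} by the variational
method of \cite{Par,KR}, which on the torus reduces to finite-dimensional
It\^o calculus. The cancellation in Step~1 is the usual one for transport
noise; compare \cite{CFH}. Because of the viscosity, a single commutator is
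enough here.

\medskip
Let $P_n$ be the projection onto Fourier modes of frequency at most $n$. It
is orthogonal in every $\HH^k$. By Fourier series, the pairing
$\ip\cdot\cdot_k$ extends continuously to $\HH^{k-1}\times\HH^{k+1}$.

\paragraph{Step 1: Coercivity.} For $-1\le j\le s$ we have
$\|L_i\phi\|_j\lesssim a_i\|\phi\|_{j+1}$. Hence
\begin{equation}\label{bdd}
\|Aw\|_{k-1}^2+\sum_i\|L_iw\|_k^2\lesssim\|w\|_{k+1}^2 .
\end{equation}
Next, for smooth $\phi$ and $w$,
\[
|\ip{L_i\phi}{w}_k+\ip{\phi}{L_iw}_k|\lesssim a_i\|\phi\|_k\|w\|_k .
\]
Indeed, expand the left side by the Leibniz rule. The only terms with $k+1$
derivatives on $\phi$ or $w$ are, in each atmospheric component and for
$|\alpha|=k$,
\[
\int\xi_i\cdot\nabla(\partial^\alpha\phi\,\partial^\alpha w)
=-\int(\operatorname{div}\xi_i)\,\partial^\alpha\phi\,\partial^\alpha w .
\]
By density the bound holds for $\phi\in\HH^k$ and $w\in\HH^{k+1}$. Taking
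$\phi=L_iw$ gives
\[
\ip{L_i^2w}{w}_k+\|L_iw\|_k^2\lesssim a_i^2\|w\|_{k+1}\|w\|_k .
\]
Also $\ip{\nu\Delta w}{w}_k\le-\nu_0(\|w\|_{k+1}^2-\|w\|_k^2)$, where
$\nu_0>0$ is the smallest diffusion coefficient. Summing over $i$ and using
Young's inequality, we obtain
\begin{equation}\label{coer}
2\ip{Aw}{w}_k+\sum_i\|L_iw\|_k^2\le-\nu_0\|w\|_{k+1}^2+K\|w\|_k^2 .
\end{equation}

\paragraph{Step 2: The energy identity.} Suppose that
$w_t=w_0+\int_0^{t\wedge\rho}Y\,dr+\sum_i\int_0^{t\wedge\rho}Z_i\,dW^i$,
with $Y$ and $Z_i$ progressively measurable, and that
\[
J(w):=\|w_0\|_k^2+\E\int_0^\rho
 \Big(\|w\|_{k+1}^2+\|Y\|_{k-1}^2+\sum_i\|Z_i\|_k^2\Big)dr<\infty .
\]
We claim that $w$ has continuous paths in $\HH^k$, that
$\E\sup_t\|w_t\|_k^2\lesssim J(w)$, and that
\begin{equation}\label{ito}
\E\|w_t\|_k^2=\|w_0\|_k^2
 +\E\int_0^{t\wedge\rho}\Big(2\ip Yw_k+\sum_i\|Z_i\|_k^2\Big)dr .
\end{equation}
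If only finitely many modes are present, It\^o's formula gives \eqref{ito}.
In that case $\E\sup_t\|w_t\|_k^2$ is finite, and the
Burkholder--Davis--Gundy inequality bounds the expected supremum of the
martingale term by
\[
K\,\E\Big[\sup_t\|w_t\|_k\Big(\int_0^\rho\sum_i\|Z_i\|_k^2\,dr\Big)^{1/2}\Big]
\le\tfrac12\E\sup_t\|w_t\|_k^2+K'J(w).
\]
This proves the supremum bound, with a constant independent of the number of
modes. In general, apply this bound to $(P_n-P_l)w$. By dominated
convergence, $J((P_n-P_l)w)\to0$ as $n,l\to\infty$. So $P_nw\to w$ in
$L^2(\Xi;C([0,T];\HH^k))$, and all three claims pass to the limit.

\paragraph{Step 3: Proof of (a).} Let $Q_t$ denote the right side of
\eqref{est}. By \eqref{bdd}, Step~2 applies with $Y=Aw+f$ and
$Z_i=-(L_iw+g_i)$. Insert \eqref{coer} into \eqref{ito}, and absorb the terms
$2\ip fw_k$ and $2\sum_i\ip{L_iw}{g_i}_k$ by Young's inequality. This gives
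\[
\E\|w_t\|_k^2+\tfrac{\nu_0}2\,\E\int_0^{t\wedge\rho}\|w\|_{k+1}^2\,dr
\lesssim_TQ_t+\int_0^t\E\|w_r\|_k^2\,dr .
\]
By Gronwall's inequality the left side is $\lesssim_TQ_t$. The supremum
bound of Step~2, with $t\wedge\rho$ in place of $\rho$, together with
\eqref{bdd}, completes the proof of \eqref{est}.

\paragraph{Step 4: Proof of (b) and (c).} Let $\mathbb L^j$ be the Hilbert
space of progressively measurable processes in $L^2(\Xi\times[0,T];\HH^j)$.
Let $\Lambda(w)$ denote the right side of \eqref{lin} with $\rho=T$. By
\eqref{bdd} and the It\^o isometry,
$\Lambda:\mathbb L^{k+1}\to\mathbb L^{k-1}$ is affine and continuous, hence
weakly continuous.

The equation $w^n=P_n\Lambda(w^n)$ is a finite-dimensional linear stochastic
differential equation, so it has a square-integrable solution. Since $P_n$
is an orthogonal projection, Step~3 applies to $w^n$ and bounds it in
$\mathbb L^{k+1}$ uniformly in $n$. Let $\tilde w$ be a weak limit point.
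For $l\le n$ we have $P_lw^n=P_l\Lambda(w^n)$, so
$\tilde w=\Lambda(\tilde w)$ almost everywhere. Then $w=\Lambda(\tilde w)$
solves \eqref{lin}. It is unique by (a).

Finally, deleting the stochastic integrals only removes nonnegative terms
from \eqref{ito} and from the left side of \eqref{coer}. The same proof
therefore gives (c).\qed

\begin{thebibliography}{99}

\bibitem{AV} A.~Agresti and M.~Veraar, Nonlinear parabolic stochastic
evolution equations in critical spaces. Part I. Stochastic maximal
regularity and local existence, arXiv:2001.00512.

\bibitem{ABHT} D.~Alonso-Or\'an, A.~Bethencourt de Le\'on, D.~D.~Holm and
S.~Takao, Modelling the climate and weather of a 2D Lagrangian-averaged
Euler--Boussinesq equation with transport noise, arXiv:1909.00388.

\bibitem{CFH} D.~Crisan, F.~Flandoli and D.~D.~Holm, Solution properties of
a 3D stochastic Euler fluid equation, \emph{J. Nonlinear Sci.} 29 (2019),
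813--870.

\bibitem{CHK} D.~Crisan, D.~D.~Holm and P.~Korn, Hasselmann's paradigm for
stochastic climate modelling based on stochastic Lie transport,
arXiv:2205.04560. Published as: An implementation of Hasselmann's paradigm
for stochastic climate modelling based on stochastic Lie transport,
\emph{Nonlinearity} 36 (2023), 4862--4903.

\bibitem{DHL} T.~D.~Drivas, D.~D.~Holm and J.-M.~Leahy, Lagrangian averaged
stochastic advection by Lie transport for fluids, arXiv:1908.11481.

\bibitem{FK} H.~Fujita and T.~Kato, On the Navier--Stokes initial value
problem. I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{HSS} W.~Hammersley, D.~\v{S}i\v{s}ka and \L.~Szpruch,
McKean--Vlasov SDEs under measure dependent Lyapunov conditions,
arXiv:1802.03974.

\bibitem{Has} K.~Hasselmann, Stochastic climate models. Part I. Theory,
\emph{Tellus} 28 (1976), 473--485.

\bibitem{Holm} D.~D.~Holm, Variational principles for stochastic fluid
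dynamics, \emph{Proc. R. Soc. A} 471 (2015), 20140963.

\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovskii, Stochastic evolution
equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{Par} E.~Pardoux, Stochastic partial differential equations and
filtering of diffusion processes, \emph{Stochastics} 3 (1979), 127--167.

\bibitem{PT} D.~Possama\"{\i} and M.~Talbi, Mean-field games of optimal
stopping: master equation and weak equilibria, arXiv:2307.09278.

\bibitem{SK} K.~K.~Sharma and P.~Korn, Structure-preserving stochastic
parameterization of a barotropic coupled ocean-atmosphere model with
Ornstein--Uhlenbeck noise, arXiv:2603.26693.

\end{thebibliography}

\end{document}
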